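\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\Gam}{\Gamma}
\newcommand{\del}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\kap}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ra}{\rightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\setminus}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
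\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\im}{Im}

\title{Dense real Rel flow orbits from one large cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Winsor's theorem that every real Rel flow has a dense orbit in each component of the area-$1$ locus of a stratum with more than one zero. We show that real Rel approximates the shear of a single cylinder, and that this shear approximates the horocycle flow when the cylinder fills most of the surface. The only input from dynamics on strata is the classical ergodic theory of the geodesic and horocycle flows. The proof uses neither measure rigidity nor the classification of components of strata, and it has no case analysis.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

This paper concerns the flows on spaces of holomorphic $1$-forms that slide the zeros horizontally. Let $g \geq 2$, and let $\kap = (k_1,\dots,k_n)$ be positive integers with sum $2g-2$. We write $\Om\cM_g(\kap)$ for the stratum of holomorphic $1$-forms $(X,\om)$ of genus $g$ whose zeros have these orders, and $\wt{\Om}\cM_g(\kap)$ for its finite cover on which the zeros carry labels $Z_1,\dots,Z_n$. A subscript $1$ indicates the area-$1$ locus.

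Let $\R^n_0 = \R^n/\R(1,\dots,1)$. The {\em real Rel flow} of a nonzero $v \in \R^n_0$ is the local flow $(X_t,\om_t) = \Rel_{tv}(X,\om)$ on $\wt{\Om}\cM_g(\kap)$ determined by
\begin{equation} \label{eq:rel}
\frac{d}{dt} \int_\gam \om_t = v_q - v_p \quad \text{ for every path $\gam$ from $Z_p$ to $Z_q$.}
\end{equation}
It fixes the periods of closed curves, and hence the area. Since zeros can collide, a trajectory may stop in finite time. We call it {\em complete} if it is defined for all $t \in \R$, and then denote it by $\Rel_{\R v}(X,\om)$. \\

\paragraph{\bf Main result.} We give a new proof of the following theorem of Winsor.

\begin{thm} \label{thm:main} (\cite{Win:dense}, Theorem 1.1)
Let $n > 1$, let $v \in \R^n_0$ be nonzero, and let $\wt{\cC}_1$ be any connected component of $\wt{\Om}_1\cM_g(\kap)$. The forms in $\wt{\cC}_1$ whose trajectory under $\Rel_{tv}$ is complete and dense in $\wt{\cC}_1$ make up a dense $G_\del$ subset of $\wt{\cC}_1$. In particular, such a form exists.
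\end{thm}

Absolute periods are constant along a trajectory, so forgetting the labels gives the following.

\begin{cor} (\cite{Win:dense}, Corollary 1.2)
For $n > 1$, the absolute period foliation has a dense leaf in each connected component of $\Om_1\cM_g(\kap)$.
\end{cor}

\paragraph{\bf Cylinders and horocycles.} Fix $v$ and $\wt{\cC}_1$ for the rest of the paper, and let $\wt{\cC} = \R_{>0} \cdot \wt{\cC}_1$ be the corresponding component of $\wt{\Om}\cM_g(\kap)$. We often abbreviate $(X,\om)$ to $\om$. Our basic object is the closure of the orbit relation,
\[
\cR = \overline{\left\{ (\om,\Rel_{tv}\om) \; : \; \om \in \wt{\cC}, \ \Rel_{tv}\om \text{ is defined} \right\}} \subset \wt{\cC} \times \wt{\cC} .
\]
Unlike the closure of one orbit, $\cR$ allows us to perturb the starting point as often as we like. The horocycle flow $u_s$ is ergodic, so it is enough to show that $\cR$ contains all pairs $(\om,u_s\om)$. In Section \ref{sec:criterion} we make this reduction, and we show that $u_s$ is approximated by the shear $u_s^C$ of a horizontal cylinder $C$ that has nearly all of the area. Thus we only need to control one cylinder.

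A cylinder is {\em simple} if each of its two boundary circles is a single saddle connection. Let $C$ be a simple horizontal cylinder, with the zero $Z_p$ on its bottom and the zero $Z_q$ on its top. A {\em bypass} of $C$ is a path from $Z_p$ to $Z_q$ that avoids the open cylinder $C$ and consists of saddle connections $\gam$ with $\im \int_\gam \om > 0$. We say that $C$ is {\em good} if it has a bypass and $v_p \neq v_q$. A cylinder in another direction is good if a rotation takes it to a good horizontal cylinder. The next two results are proved in Sections \ref{sec:twist} and \ref{sec:construction}, respectively.

\begin{thm} \label{thm:twist}
If $C$ is a good horizontal cylinder on $\om \in \wt{\cC}$, then $(\om,u_s^C\om) \in \cR$ for all $s \in \R$.
\end{thm}

\begin{thm} \label{thm:constr}
For every $\eps > 0$, some form in $\wt{\cC}_1$ has a good cylinder of area greater than $1 - \eps$.
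\end{thm}

A bypass lets us increase the circumference of $C$ without increasing that of any parallel cylinder. This makes the rate at which real Rel twists $C$ rationally independent of the other rates, whatever the rest of the surface looks like. Having a bypass is also an open condition, so the geodesic flow spreads the examples of Theorem \ref{thm:constr} over all of $\wt{\cC}_1$. \\

\paragraph{\bf Notes and references.} The proof of Theorem \ref{thm:main} in \cite{Win:dense} relies on the rigidity theorems of \cite{EM} and \cite{EMM}, on Forni's equidistribution theorem \cite{For}, and on Wright's criterion for dense $\GL^+(2,\R)$-orbits \cite{Wri:field}. It also requires a periodic form in which every horizontal cylinder is twisted and no two are homologous. That form is built in five cases, following the classification of components in \cite{KZ}. Chaika and Weiss \cite{CW} obtain the stronger conclusion that real Rel flows are mixing of all orders. Their theorem is stated conditionally on an extension of measure rigidity to products of strata by Brown, Eskin, Filip, and Rodriguez Hertz (see also \cite{BEFR}). None of these results is used here. The paper \cite{Win:dense} also gives explicit dense leaves of complexified Rel flows and a density criterion for other orbit closures, and we do not reprove those separate results.

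We take from \cite{Win:dense} the plan of reaching the horocycle flow through twists of periodic forms with generic circumferences, as well as the Baire category argument. A related plan appears in \cite{Ygo}. The description of real Rel as a linear flow on a torus of twists is found in \cite{HW}. Isolating a cylinder shear through the independence of reciprocals of linear functions is an idea of Wright \cite{Wri:cylinder}. Lemma \ref{lem:large} is an elementary instance of the comparison between tremors and horocycles in \cite{CSW}. Lemma \ref{lem:onecyl} is due to Kontsevich and Zorich \cite{KZ}, and we include a proof; polygons obtained by deforming one-cylinder forms are used in \cite{Zor}. Theorem \ref{thm:constr} plays a role similar to that of the condition on cylinder circumferences checked in \cite{CW}. Our contribution is the reduction to one large cylinder with a bypass, together with the uniform construction of such a cylinder.

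\section{Background} \label{sec:background}

We collect the standard facts that we need. General references are \cite{BSW} and \cite{MT}. \\

\paragraph{\bf Flat geometry and strata.} Cylinders are open and maximal, and come with an oriented core curve $\al$. A cylinder is {\em horizontal} if $\int_\al \om > 0$. At the zero $Z_j$ there are $k_j + 1 \geq 2$ incoming and $k_j+1$ outgoing rays in each direction. If $\om$ has no vertical saddle connection, then every infinite vertical ray is dense in $X$ (\cite{MT}, Section 1).

The class $[\om] \in H^1(X,Z(\om);\C)$, where $Z(\om)$ is the zero set, gives local orbifold coordinates on $\wt{\cC}$, called {\em period coordinates}. Concretely, any set of saddle connections with disjoint interiors extends to a triangulation by saddle connections, and nearby forms are obtained by perturbing the triangles. A simple cylinder consists of two triangles, which still form a simple cylinder after a perturbation. The saddle connections $\gam$ of a bypass also persist and stay outside the cylinder. The condition they must satisfy,
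\[
\im \left( \int_\gam \om \Big/ \int_\al \om \right) > 0 ,
\]
is open and $\GL^+(2,\R)$-invariant. Therefore {\em a good cylinder remains good under small perturbations and under the action of $\GL^+(2,\R)$}. Its area varies continuously. \\

\paragraph{\bf The $\SL(2,\R)$-action.} The geodesic and horocycle flows are given by
\[
g_t = \begin{pmatrix} e^t & 0 \\ 0 & e^{-t} \end{pmatrix}, \quad u_s = \begin{pmatrix} 1 & s \\ 0 & 1 \end{pmatrix} .
\]

\begin{thm} \label{thm:MV} (\cite{Mas}, \cite{Vee:gauss}, \cite{Vee:flow}, \cite{Moo})
There is an $\SL(2,\R)$-invariant probability measure of full support on $\wt{\cC}_1$ for which $g_t$ is mixing and $u_s$ is ergodic.
\end{thm}

For the statement about $g_t$ with labelled zeros, see Section 2.2 of \cite{AGY}. The statement about $u_s$ follows from it, since by Moore's theorem a $u_s$-invariant $L^2$ function is $\SL(2,\R)$-invariant. \\

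\paragraph{\bf Cylinder shears.} Given a horizontal cylinder $C$ on $\om$, we form $u_s^C\om$ by applying $u_s$ to $C$ and leaving its complement alone. The path $s \mapsto u_s^C\om$ is continuous, and along it the period of $\gam \in H_1(X,Z(\om);\Z)$ is
\begin{equation} \label{eq:shear}
\int_\gam \om + s \im \int_{\gam \cap C} \om .
\end{equation}
When $C$ is simple, the shear just applies $u_s$ to two triangles of a triangulation. So $u_s^C\om$ varies continuously under perturbations of $\om$ that keep $C$ horizontal. \\

\paragraph{\bf Periodic forms.} Call $\om$ {\em stable} if $X$ is a union of horizontal cylinders $C_1,\dots,C_m$ and horizontal saddle connections, and each of these saddle connections joins a zero to itself. Each boundary circle of $C_j$ then passes through only one zero. Let $c_j = v_q - v_p$, where $Z_p$ is on the bottom of $C_j$ and $Z_q$ is on the top, and let $w_j$ be the circumference of $C_j$. Shearing each $C_j$ so that its top moves by $\theta_j w_j$ relative to its bottom defines a continuous {\em twist map}
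\[
\rho_\om : \R^m/\Z^m \ra \wt{\cC}
\]
in the variables $\theta_1,\dots,\theta_m$, with $\rho_\om(0) = \om$. We have
\begin{equation} \label{eq:linear}
\Rel_{tv}\om = \rho_\om\left( \frac{tc_1}{w_1},\dots,\frac{tc_m}{w_m} \right) \quad \text{ for all } t \in \R .
\end{equation}
Indeed, the right side satisfies (\ref{eq:rel}) on horizontal saddle connections and on saddle connections that cross a single cylinder once, and these span $H_1(X,Z(\om);\Z)$. In particular, stable forms have complete trajectories.

\begin{lem} \label{lem:stable}
Every $\om \in \wt{\cC}$ is a limit of stable forms. If $C$ is a simple horizontal cylinder on $\om$, these forms can be chosen so that $C$ stays horizontal.
\end{lem}

\begin{proof}
Choose a basis of $H_1(X;\Q)$, containing the core curve of $C$ if $C$ is given. Paths from $Z_1$ to $Z_2,\dots,Z_n$ complete it to a basis of $H_1(X,Z(\om);\Q)$. Perturb $\im[\om]$ so that its values on the closed curves are rational, its value on the core curve remains $0$, and its values on the $n-1$ paths are nonzero and distinct modulo $\Q$. For some integer $N > 0$, integrating $\im \om$ from $Z_1$ now gives a map $X \ra \R/\frac{1}{N}\Z$. Its fibers are compact, are made of horizontal leaves, and contain at most one zero each. Hence every horizontal leaf is closed or joins a zero to itself.
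\end{proof}

\section{Dense orbits and large cylinders} \label{sec:criterion}

We first reduce Theorem \ref{thm:main} to a property of $\cR$.

\begin{lem} \label{lem:criterion}
If $(\om,u_s\om) \in \cR$ for all $\om \in \wt{\cC}_1$ and $s \in \R$, then the conclusion of Theorem \ref{thm:main} holds.
\end{lem}

\begin{proof}
Let $\cU \subset \wt{\cC}_1$ be open and nonempty, and let $\cS(\cU)$ be the union of the trajectories that meet $\cU$. This set is open in $\wt{\cC}_1$, because a local flow is continuous and has an open domain. Given $\om \in \cU$ and $s \in \R$, choose $\om_k \ra \om$ and $\eta_k \ra u_s\om$ with $\om_k$ and $\eta_k$ on a common trajectory. Scaling by $\R_{>0}$ takes trajectories to trajectories, so we may assume that these forms have area $1$. Then $\eta_k \in \cS(\cU)$ for large $k$. Hence the closure of $\cS(\cU)$ contains $\bigcup_s u_s\cU$, which is dense by ergodicity of $u_s$. So $\cS(\cU)$ is open and dense.

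For each integer $T > 0$, the set of forms in $\wt{\cC}_1$ whose trajectory is defined on $[-T,T]$ is open, and it is dense by Lemma \ref{lem:stable} and rescaling. Intersect all of these sets with the sets $\cS(\cU)$, for $\cU$ in a countable basis. The result is exactly the set of forms with a complete dense trajectory, and it is a dense $G_\del$ by Baire's theorem.
\end{proof}

To verify the hypothesis of Lemma \ref{lem:criterion}, we will approximate $u_s$ by cylinder shears.

\begin{lem} \label{lem:large}
Suppose that $\om_k \ra \om$ in $\wt{\cC}_1$, and that $\om_k$ has a horizontal cylinder $C_k$ with $\Area(C_k) \ra 1$. Then $u_s^{C_k}\om_k \ra u_s\om$ for every $s \in \R$.
\end{lem}

\begin{proof}
Fix a triangulation of $\om$ by saddle connections. It persists on $\om_k$ for large $k$. By (\ref{eq:shear}), the path $r \mapsto u_{-r}u_r^{C_k}\om_k$ has periods $[\om_k] - r\xi_k$, where
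\[
\xi_k(\gam) = \im \int_{\gam \sm C_k} \om_k .
\]
Let $\gam$ be an edge of a triangle of $\om_k$, and let $A$ and $H$ be the area and the vertical extent of this triangle. Each open horizontal chord of the triangle lies in $C_k$ or misses $C_k$. Let $\mu$ be the measure of the set of heights of the chords that miss $C_k$, so that $|\xi_k(\gam)| \leq \mu$. For $0 \leq y \leq H$, the chords of length at most $2Ay/H^2$ occupy a set of heights of measure $y$, by similar triangles. Therefore
\[
1 - \Area(C_k) \geq \int_0^\mu \frac{2Ay}{H^2} \, dy = \frac{A\mu^2}{H^2} .
\]
As $k \ra \infty$, both $A$ and $H$ have positive limits, so $\xi_k(\gam) \ra 0$. Thus $\xi_k \ra 0$.

For $r$ between $0$ and $s$, our paths are therefore segments in period coordinates whose lengths tend to $0$ and whose starting points tend to $\om$. It follows that $u_{-s}u_s^{C_k}\om_k \ra \om$. Now apply $u_s$.
\end{proof}

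\section{Twisting one cylinder by real Rel} \label{sec:twist}

In this section, we use a bypass to separate one coordinate of the linear flow (\ref{eq:linear}) from the others. Recall Kronecker's theorem: for $\theta \in \R^m$, the closure of $\R\theta$ in $\R^m/\Z^m$ consists of the points $x$ such that $a \cdot x \in \Z$ whenever $a \in \Z^m$ and $a \cdot \theta = 0$.

\begin{proof}[Proof of Theorem \ref{thm:twist}]
The set $\cR$ is closed, goodness is an open condition, and $u_s^C\om$ is continuous in $\om$. So by Lemma \ref{lem:stable}, we may assume that $\om$ is stable. Let $C_1 = C, C_2,\dots,C_m$ be its horizontal cylinders, with core curves $\al_j$ and with $w_j$ and $c_j$ as in (\ref{eq:linear}). Since $C$ is good, $c_1 \neq 0$.

Let $\del$ be a closed curve that goes up through $C$ from its bottom zero to its top zero, and returns by following the bypass backward. Let $d_j$ be the intersection number of $\del$ with $\al_j$, with upward crossings counted positively. The return trip avoids $C$ and always moves downward, so
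\[
d_1 = 1, \qquad d_j \leq 0 \quad \text{ for } j > 1 .
\]
Intersection with $\del$ is a linear functional on $H_1(X;\R) \subset H_1(X,Z(\om);\R)$. Extend it to a class $\xi \in H^1(X,Z(\om);\R)$, and for small real $\lam$ let $\om_\lam$ be the nearby form with periods $[\om] + \lam\xi$. If we triangulate each $C_j$ by saddle connections, then every triangle has a horizontal side, and this side stays horizontal on $\om_\lam$. So $\om_\lam$ is stable, with the same cylinders and the same $c_j$, and its circumferences are $w_j + \lam d_j$.

For $a \in \Z^m$ with $a_1 \neq 0$, consider the rational function
\[
f_a(\lam) = \sum_{j=1}^m \frac{a_j c_j}{w_j + \lam d_j} .
\]
At $\lam = -w_1$ the first term has a pole, while all the other denominators are positive. So $f_a$ is not identically zero, and it has finitely many zeros. We can therefore choose $\lam$ arbitrarily small such that $f_a(\lam) \neq 0$ for all of these countably many $a$. Then every integer relation among the rates $c_j/(w_j + \lam d_j)$ has $a_1 = 0$. By Kronecker's theorem and (\ref{eq:linear}), the closure of $\Rel_{\R v}\om_\lam$ contains $\rho_{\om_\lam}(\theta_1,0,\dots,0)$ for all $\theta_1$. These are the forms $u_s^C\om_\lam$. Hence $(\om_\lam,u_s^C\om_\lam) \in \cR$, and we conclude by letting $\lam \ra 0$.
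\end{proof}

\section{Cylinders with a bypass} \label{sec:construction}

In this section, we prove Theorem \ref{thm:constr} and deduce Theorem \ref{thm:main}. We only deform polygons continuously, keeping their gluings, so we never leave $\wt{\cC}$. This is why we do not need to know what the components of a stratum are.

\begin{lem} \label{lem:onecyl} (\cite{KZ})
Some form in $\wt{\cC}$ is the closure of a single horizontal cylinder.
\end{lem}

\begin{proof}
By Lemma \ref{lem:stable}, some form in $\wt{\cC}$ has a horizontal cylinder. Let $\al$ be its core curve. There are countably many saddle connections, so after applying a suitable $u_s$ none of them is vertical. Every vertical ray leaving a zero, upward or downward, then reaches $\al$. Stop each ray when it first does so. These segments and $\al$ cut the surface into rectangles. The horizontal sides of each rectangle lie on $\al$, and each vertical side consists of two of the segments, meeting at a zero.

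For $0 \leq r \leq 1$, change the length $\ell$ of each segment to $(1-r)\ell + r$, and the height $h$ of each rectangle to $(1-r)h + 2r$. Keep the widths and the gluings. This defines a path in $\wt{\cC}$. At $r = 1$, every rectangle has height $2$ and has its zeros at height $1$. The horizontal midlines of the rectangles are then saddle connections, and their complement is one cylinder with core curve $\al$.
\end{proof}

Figure \ref{fig:bypass} illustrates the next proof.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small]
\begin{scope}
\fill[gray!20] (0,0) rectangle (2,2);
\draw (0,0) rectangle (6,2);
\draw[dashed] (2,0) -- (2,2);
\node at (1,1) {$C$};
\node at (4,1) {$Q$};
\foreach \x/\k in {1/0,2.4/1,3.2/2,4/3,4.8/4,5.6/5} {\node[above] at (\x,2) {$e_{\k}$};}
\foreach \x/\k in {1/0,2.4/2,3.2/1,4/3,4.8/5,5.6/4} {\node[below] at (\x,0) {$e_{\k}$};}
\foreach \y in {0,2} {
  \foreach \x in {0,4.4,5.2,6} {\fill (\x,\y) circle (2.2pt);}
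  \foreach \x in {2,2.8,3.6} {\draw[fill=white] (\x,\y) circle (2.2pt);}
}
\end{scope}
\draw[->] (6.6,1) -- (7.4,1);
\begin{scope}[xshift=8cm]
\fill[gray!20] (0,0) rectangle (2,2);
\draw (0,0) -- (4.2,0) -- (3.7,0.5) -- (5.9,0.5) -- (5.9,2.5) -- (3.7,2.5) -- (4.2,2) -- (0,2) -- cycle;
\draw[dashed] (2,0) -- (2,2);
\draw[very thick] (4.2,0) -- (3.7,0.5);
\draw[very thick] (4.2,2) -- (3.7,2.5);
\node at (1,1) {$C$};
\node at (3.1,1.1) {$Q$};
\foreach \x/\k in {1/0,2.55/1,3.45/2} {\node[above] at (\x,2) {$e_{\k}$};}
\foreach \x/\k in {1/0,2.55/2,3.65/1} {\node[below] at (\x,0) {$e_{\k}$};}
\foreach \x/\k in {4.25/4,5.35/5} {\node[above] at (\x,2.5) {$e_{\k}$};}
\foreach \x/\k in {4.25/5,5.35/4} {\node[above] at (\x,0.5) {$e_{\k}$};}
\node[right] at (4.1,0.25) {$e_3$};
\node[right] at (4.1,2.25) {$e_3$};
\foreach \y in {0,2} {
  \fill (0,\y) circle (2.2pt);
  \foreach \x in {2,3.1,4.2} {\draw[fill=white] (\x,\y) circle (2.2pt);}
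}
\foreach \y in {0.5,2.5} {
  \foreach \x in {3.7,4.8,5.9} {\fill (\x,\y) circle (2.2pt);}
}
\end{scope}
\end{tikzpicture}
\caption{An example with $\kap = (2,2)$, where $Z_p$ is black and $Z_q$ is white. The only transient edge is $e_3$. After turning, it leads rightward from $Z_p$ to $Z_q$.}
\label{fig:bypass}
\end{figure}

\begin{proof}[Proof of Theorem \ref{thm:constr}]
Take a form as in Lemma \ref{lem:onecyl}, and let $e_0,\dots,e_N$ be its horizontal saddle connections, oriented to the right. Each appears once on the top and once on the bottom of the cylinder. The bottom is thus a closed path through all of the zeros. Since $v$ is nonzero in $\R^n_0$, one of these saddle connections, say $e_0$, runs from a zero $Z_p$ to a zero $Z_q$ with $v_p \neq v_q$.

After a shear, we can present the surface as a rectangle of some height $h$, with its vertical sides glued together, whose top and bottom both begin with $e_0$. The part between the two copies of $e_0$ is a simple vertical cylinder $C$, with $Z_p$ on its left and $Z_q$ on its right. Let $Q$ be the rest of the rectangle. We will deform $Q$ so that its sides contain a path from $Z_p$ to $Z_q$ that always moves to the right.

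Let $\Gam$ be the directed graph with vertices $Z_1,\dots,Z_n$ and edges $e_1,\dots,e_N$. The top and the bottom of $Q$ are directed paths in $\Gam$ from $Z_q$ to $Z_p$, and each of them uses every edge. Call an edge {\em transient} if it lies on no closed directed path in $\Gam$. {\em Neither path begins or ends with a transient edge.} Indeed, $k_q + 1 \geq 2$ horizontal saddle connections end at $Z_q$, so at least one edge of $\Gam$ does. Both paths must therefore return to $Z_q$, and so their first edges lie on closed directed paths. In the same way, some edge of $\Gam$ starts at $Z_p$, and so their last edges do too.

Now shrink every transient edge to a length $\ell$ such that $N\ell$ is less than $h$ and less than the length of each non-transient edge. Then turn all transient edges simultaneously, through the vectors $\ell e^{i\phi}$ with $0 \leq \phi \leq 3\pi/4$, without changing the vectors of the other edges. The top and bottom of $Q$ become broken lines with equal total displacement, so the two remaining sides stay vertical of length $h$. The polygon $Q$ stays embedded, for the following reasons.
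\begin{itemize}
    \item Each broken line is embedded, since all of its edges have positive inner product with $e^{i\phi/2}$.
    \item The two broken lines are disjoint, since each rises by at most $N\ell < h$ and never falls.
    \item Apart from its endpoints, each broken line lies strictly between the lines containing the vertical sides, since its first and last edges are horizontal and longer than $N\ell$.
\end{itemize}
We obtain a path in $\wt{\cC}$ along which $C$ is unchanged.

On the final surface, call a path {\em rightward} if it consists of saddle connections among $e_1,\dots,e_N$, each traversed so that its period has positive real part. For every edge $e$ of $\Gam$, there is a rightward path from the end of $e$ to the start of $e$. If $e$ is transient, traverse $e$ backward. If not, follow the rest of a closed directed path through $e$, which contains no transient edge. Undoing the edges of the top of $Q$ one at a time in this way, we get a rightward path from $Z_p$ to $Z_q$, and it avoids $C$.

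Rotate the surface counterclockwise by $\pi/2$. Then $C$ is horizontal, with $Z_p$ on its bottom and $Z_q$ on its top, and our path is a bypass. So $C$ is good. Finally, increase the height of $C$ until it has more than $1-\eps$ of the total area, and rescale to area $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\om \in \wt{\cC}_1$ and $s \in \R$. For $k \geq 1$, let $\cW_k \subset \wt{\cC}_1$ be the set of forms with a good cylinder of area greater than $1 - 1/k$ whose direction makes an angle less than $\pi/4$ with the positive real axis. This set is open, and it is nonempty by Theorem \ref{thm:constr}. Since $g_t$ is mixing for a measure of full support, there are $\eta_k \in \cW_k$ and $t_k \ra +\infty$ with $g_{t_k}\eta_k \ra \om$.

On $g_{t_k}\eta_k$ the cylinder is still good and has the same area, and its slope is at most $e^{-2t_k}$ in absolute value. Rotating by angles that tend to $0$, we obtain forms $\om_k \ra \om$ with good horizontal cylinders $C_k$ such that $\Area(C_k) \ra 1$. The pairs $(\om_k,u_s^{C_k}\om_k)$ lie in $\cR$ by Theorem \ref{thm:twist}, and they converge to $(\om,u_s\om)$ by Lemma \ref{lem:large}. Thus $(\om,u_s\om) \in \cR$, and Lemma \ref{lem:criterion} completes the proof.
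\end{proof}

\end{document}
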